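\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of anomalous dissipation]{A short proof of anomalous dissipation for the forced 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Bru\`e and De Lellis: smooth solutions of the forced Navier-Stokes equations on the three-dimensional torus can dissipate a fixed amount of energy as the viscosity vanishes, with a fixed smooth datum and forces bounded in $C^\alpha$ for every $\alpha<1$. The proof follows one finite difference of a passive scalar through a sequence of shears. It uses neither mixing nor Fourier analysis. A rescaling gives their theorem on enhanced dissipation, with a better rate.
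\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the behavior, for small viscosity $\nu>0$, of smooth solutions $u^\nu:\T^3\times[0,1]\to\R^3$ of
\begin{equation}\label{NS}
\begin{cases}
\partial_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu\,,\\
\dv u^\nu=0\,,\\
u^\nu(\cdot,0)=u_0\,.
\end{cases}\tag{NS}
\end{equation}
Here $\T=\R/\Z$, $p^\nu$ is the pressure, $f^\nu$ is a smooth body force, and the datum $u_0$ does not depend on $\nu$. These solutions obey the energy balance
\[
\frac{\di}{\di t}\frac12\|u^\nu\|_{L^2}^2=-\nu\|\nabla u^\nu\|_{L^2}^2+\int_{\T^3}f^\nu\cdot u^\nu\di x\,.
\]
The \emph{zeroth law of turbulence}, which goes back to Kolmogorov \cite{K41}, predicts that the viscous term in this balance does not disappear as $\nu\to0$.

An example of this \emph{anomalous dissipation} is meaningful only if the forces are under control. Very rough forces produce it even for the linear Stokes system. With very regular ones it would require a classical solution of the Euler equations to break down (see \cite[Section 1]{BDL}). Bru\`e and De Lellis singled out two conditions just below the Lipschitz threshold:
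\begin{align}
\sup_m\|f^{\nu_m}\|_{C([0,1];C^\alpha(\T^3))}&<\infty\qquad\text{for all $\alpha\in(0,1)$}\,,\label{e:holder}\\
\sup_m\|f^{\nu_m}\|_{C([0,1];W^{1,p}(\T^3))}&<\infty\qquad\text{for all $p<\infty$}\,.\label{e:sobolev}
\end{align}
Their main result, \cite[Theorem 1.1]{BDL}, is the following.

\begin{theorem}\label{t:main1}
One can find $u_0\in C^\infty(\T^3)$, viscosities $\nu_m\downarrow0$ and forces $f^{\nu_m}\in C^\infty(\T^3\times[0,1])$ obeying \eqref{e:holder}, such that \eqref{NS} has a unique smooth solution $u^{\nu_m}$ and
\[
\liminf_{m\to\infty}\nu_m\int_0^1\int_{\T^3}|\nabla u^{\nu_m}|^2\di x\di t>0\,.
\]
\end{theorem}

Our purpose is to give a short and self-contained proof. Its core is Lemma \ref{l:shear}, which takes one change of variables and two triangle inequalities.

Under \eqref{e:sobolev}, \cite[Theorem 1.2]{BDL} gives an example whose dissipation is at least $c\exp\{-\log^{2/3}(1/\nu_m)\}$. Rescaling our construction recovers this statement and improves the rate.

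\begin{theorem}\label{t:main2}
One can find $u_0\in C^\infty(\T^3)$, viscosities $\nu_m\downarrow0$, forces $f^{\nu_m}\in C^\infty(\T^3\times[0,1])$ obeying \eqref{e:sobolev} and $c>0$, such that \eqref{NS} has a unique smooth solution $u^{\nu_m}$ and
\[
\nu_m\int_0^1\int_{\T^3}|\nabla u^{\nu_m}|^2\di x\di t\ge c\exp\{-4(\log\log(1/\nu_m))^3\}\qquad\text{for every $m$}\,.
\]
\end{theorem}

Section \ref{s:comments} compares the argument with earlier ones, and Section \ref{s:strategy} reduces both theorems to statements about a passive scalar. Theorem \ref{t:main1} is proved in Sections \ref{s:shears}--\ref{s:anomalous}. Section \ref{s:enhanced} is needed only for Theorem \ref{t:main2}.

\section{Further comments}\label{s:comments}

The earlier proofs known to us also go through a passive scalar. They differ in how they show that the scalar reaches small scales.
\begin{itemize}
\item Bru\`e and De Lellis \cite{BDL}, and later Cheskidov \cite{Ch}, use the quasi-self-similar mixing flow of Alberti, Crippa and Mazzucato \cite{ACM1}. The construction of that flow is itself a substantial theorem.
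\item Drivas, Elgindi, Iyer and Jeong \cite{DEIJ} and Elgindi and Liss \cite{EL} use alternating piecewise linear shears, and \cite{EL} points out the application to \eqref{NS}. They bound the $H^1$ norm of the scalar from below and a higher Sobolev norm from above. A stopping time argument then converts these bounds into dissipation. Liss, Luan and Tan \cite{LLT} instead follow Fourier mass through a sequence of cones and average over the phases of the shears.
\item Li \cite{Li} works in an annulus, with smoothings of discontinuous shears designed to carry one sine profile close to another. The viscous scalar is compared with the appropriate profile after every shear.
\end{itemize}
The proof below needs no lower bound on a Sobolev norm of the transported scalar, no second derivative of it, no information on its spectrum and no approximate formula for it. Viscous and inviscid scalars are compared only once, and any nonconstant smooth datum will do.

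Several ingredients are borrowed. The reduction to $(2+\frac12)$ dimensions and the truncation of the flow at a stage depending on $\nu$ are as in \cite{BDL}; for the former see also \cite{JY}. Up to the choice of parameters, the shears are those of \cite{DEIJ,EL}, and they stretch vectors by the usual cone mechanism of hyperbolic dynamics. The comparison \eqref{e:compare} is a form of an estimate in \cite{DEIJ}. Letting the dissipation take place after the stirring has stopped is an idea found in \cite{Ch,Li}. The disjoint rescaled copies of Section \ref{s:enhanced} come from \cite{ACM2}, and were used for the same purpose in \cite{BDL}. What appears to be new is Lemma \ref{l:shear}, and the observation that this lemma and a Lipschitz bound are enough.

For passive scalars, \cite{EL} and \cite{LLT} prove more than we do: in both papers one velocity field works for all small diffusivities. Our forces depend on the viscosity, like those of \cite{BDL}.

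\section{Strategy of the proof}\label{s:strategy}

We write $\|\cdot\|$ for the norm of $L^2(\T^2)$ and $\|\cdot\|_\infty$ for the supremum norm in space. Constants $C,c>0$ do not depend on $n$, $m$ or $t$.

\subsection{\texorpdfstring{The $(2+\frac12)$-dimensional reduction}{The (2+1/2)-dimensional reduction}}
By a \emph{shear flow} we mean a smooth field $v:\T^2\times[0,1]\to\R^2$ which vanishes at $t=0$ and at each time has the form $(a(x_2),0)$ or $(0,a(x_1))$. Thus $\dv v=0$ and $v\cdot\nabla v=0$. Given $\nu>0$ and $\theta_0\in C^\infty(\T^2)$, let $\theta$ be the smooth solution of the linear parabolic problem
\begin{equation}\label{e:AD}
\partial_t\theta+v\cdot\nabla\theta=\nu\Delta\theta\,,\qquad\theta(\cdot,0)=\theta_0\,,
\end{equation}
and set
\begin{equation}\label{e:g}
g:=\partial_tv-\nu\Delta v\,.
\end{equation}
Viewed as functions on $\T^3\times[0,1]$ independent of $x_3$,
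\[
u^\nu:=(v,\theta)\,,\qquad p^\nu:=0\,,\qquad f^\nu:=(g,0)
\]
solve \eqref{NS} with $u_0=(0,0,\theta_0)$, and $|\nabla u^\nu|\ge|\nabla\theta|$. There is no other smooth solution: the difference $w$ between it and $u^\nu$ would satisfy $\frac{\di}{\di t}\|w\|_{L^2}^2\le2\|\nabla u^\nu\|_\infty\|w\|_{L^2}^2$ and $w(\cdot,0)=0$.

Theorems \ref{t:main1} and \ref{t:main2} therefore follow from the next two statements. In both, $\theta^m$ and $g^m$ are given by \eqref{e:AD} and \eqref{e:g} with $v=v^m$ and $\nu=\nu_m$.

\begin{theorem}\label{t:main1bis}
For every nonconstant $\theta_0\in C^\infty(\T^2)$ there are $\nu_m\downarrow0$ and shear flows $v^m$ such that
\begin{itemize}
\item[(1)] $g^m$ converges in $C([0,1];C^\alpha(\T^2))$ for every $\alpha\in(0,1)$;
\item[(2)] $\inf_m\nu_m\int_0^1\|\nabla\theta^m\|^2\di t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:main2bis}
There are $\theta_0\in C^\infty(\T^2)$, $\nu_m\downarrow0$ and shear flows $v^m$ such that
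\begin{itemize}
\item[(1)] $g^m\to0$ in $C([0,1];W^{1,p}(\T^2))$ for every $p<\infty$;
\item[(2)] $\nu_m\int_0^1\|\nabla\theta^m\|^2\di t\ge c\exp\{-4(\log\log(1/\nu_m))^3\}$.
\end{itemize}
\end{theorem}

\subsection{Following one increment}
For $z\in\R^2$ set $\delta_z\phi(x):=\phi(x+z)-\phi(x)$. Then
\begin{equation}\label{e:incr}
\|\delta_z\phi\|\le|z|\,\|\nabla\phi\|\,,\qquad\|\delta_z\phi\|\le2\|\phi\|\,.
\end{equation}
So a large increment over a short distance forces a large gradient. Unlike a large gradient, it survives perturbations that are small in $L^2$, such as the one caused by a weak diffusion.

To produce such an increment, note that the linear shears $(x_1,x_2)\mapsto(x_1\pm\sigma x_2,x_2)$ send the vector $(0,h/\sigma)$ to $(\pm h,h/\sigma)$, which is nearly horizontal if $\sigma$ is large. Composition with them thus turns a horizontal increment at distance $h$ into a vertical increment at distance $h/\sigma$. The sign is invisible in $L^2$, so we can use a periodic zigzag of slopes $\pm\sigma$ and very small amplitude. The Lipschitz constant grows at most by the factor $1+\sigma$, which almost matches the decrease in distance. Alternating the two directions, we obtain at scales $h_m\to0$ a scalar with an increment of order one and Lipschitz constant of order $1/h_m$. A viscosity equal to a small multiple of $h_m^2$ then gives dissipation of order one.

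\section{Alternating shears for passive scalars}\label{s:shears}

\subsection{Building blocks}
For $n\ge1$ let
\[
h_n:=(n!)^{-4}\,,\qquad\sigma_n:=\frac{h_n}{h_{n+1}}=(n+1)^4\,,\qquad
\xi_n:=\begin{cases}(1,0)&\text{for $n$ even,}\\(0,1)&\text{for $n$ odd.}\end{cases}
\]
Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ of integral one. Let $W_n$ be the convolution of the zigzag $s\mapsto\dist(s,h_n\Z)$ with $h_{n+1}^{-1}\varphi(\cdot/h_{n+1})$. Since $1/h_n$ is an integer, $W_n$ is a smooth function on $\T$. The zigzag has slopes $\pm1$, so
\begin{equation}\label{e:W}
|W_n|\le h_n\,,\qquad|W_n'|\le1\,,\qquad|W_n''|\le Ch_{n+1}^{-1}\,,\qquad|W_n'''|\le Ch_{n+1}^{-2}\,.
\end{equation}
Let $B_n\subset\T$ be the set of points within distance $2h_{n+1}$ of one of the $2/h_n$ corners of the zigzag. If $s\notin B_n$, then $W_n'$ is identically $1$ or identically $-1$ on $[s,s+h_{n+1}]$. Hence
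\begin{equation}\label{e:B}
|B_n|\le8/\sigma_n\,,\qquad|W_n(s+h_{n+1})-W_n(s)|=h_{n+1}\quad\text{for $s\notin B_n$}\,.
\end{equation}
Our building blocks are the fields
\[
V_n(x):=\sigma_nW_n(x\cdot\xi_{n+1})\,\xi_n\,.
\]

\begin{lemma}\label{l:shear}
Let $\phi\in C^\infty(\T^2)$ and $\psi(x):=\phi(x+V_n(x))$. Then
\[
\|\delta_{h_{n+1}\xi_{n+1}}\psi\|\ge\|\delta_{h_n\xi_n}\phi\|-\frac{4}{(n+1)^2}\,h_n\|\nabla\phi\|_\infty\,.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\xi_n=(1,0)$. Set $L:=\|\nabla\phi\|_\infty$ and
\[
w(s):=\sigma_n\big(W_n(s+h_{n+1})-W_n(s)\big)\,.
\]
By \eqref{e:W} and \eqref{e:B} we have $|w|\le h_n$, with equality outside $B_n$. Translating $x_1$ by $\sigma_nW_n(x_2)$ on each horizontal line, we get
\begin{align*}
\|\delta_{h_{n+1}\xi_{n+1}}\psi\|
&=\|\phi(x_1+w(x_2),x_2+h_{n+1})-\phi(x_1,x_2)\|\\
&\ge\|\phi(x_1+w(x_2),x_2)-\phi(x_1,x_2)\|-Lh_{n+1}\\
&=\|\phi(x_1+|w(x_2)|,x_2)-\phi(x_1,x_2)\|-Lh_{n+1}\\
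&\ge\|\delta_{h_n\xi_n}\phi\|-Lh_n|B_n|^{1/2}-Lh_{n+1}\,.
\end{align*}
The third line holds because $\int_\T|\phi(x_1+a,x_2)-\phi(x_1,x_2)|^2\di x_1$ is an even function of $a$. Finally, $|B_n|^{1/2}+\sigma_n^{-1}\le4\sigma_n^{-1/2}=4(n+1)^{-2}$.
\end{proof}

\subsection{Iteration}
For $n\ge2$ set $t_n:=\frac12-\frac1n$. Choose smooth functions $\eta_n:\R\to[0,1]$, equal to $0$ for $t\le t_n$ and to $1$ for $t\ge t_{n+1}$, with $|\eta_n'|\le Cn^2$ and $|\eta_n''|\le Cn^4$. Given integers $m>N\ge2$, define the shear flow
\begin{equation}\label{e:v}
v^m(x,t):=-\sum_{n=N}^{m-1}\eta_n'(t)V_n(x)\,.
\end{equation}
At each time at most one term is nonzero. Let $\rho^m$ solve
\[
\partial_t\rho^m+v^m\cdot\nabla\rho^m=0\,,\qquad\rho^m(\cdot,0)=\theta_0\,,
\]
and write $\rho_n:=\rho^m(\cdot,t_n)$. Then $\rho^m=\theta_0$ for $t\le t_N$, $\rho^m=\rho_m$ for $t\ge t_m$, and
\begin{equation}\label{e:rho}
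\rho^m(x,t)=\rho_n\big(x+\eta_n(t)V_n(x)\big)\qquad\text{for $t\in[t_n,t_{n+1}]$ and $N\le n<m$}\,.
\end{equation}

\begin{proposition}\label{p:inviscid}
Let $\theta_0\in C^\infty(\T^2)$ with $\partial_1\theta_0\not\equiv0$. For every sufficiently large even $N$ there are $K,d>0$ such that, for all $m>N$,
\begin{itemize}
\item[(a)] $\|\nabla\rho^m(\cdot,t)\|_\infty\le K/h_m$ for $t\in[0,1]$;
\item[(b)] $\|\delta_{h_m\xi_m}\rho^m(\cdot,t)\|\ge d$ for $t\in[\frac12,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $K:=2h_N\|\nabla\theta_0\|_\infty$. The map $x\mapsto x+\eta_n(t)V_n(x)$ is $(1+\sigma_n)$-Lipschitz, so \eqref{e:rho} gives
\[
h_{n+1}\|\nabla\rho^m(\cdot,t)\|_\infty\le(1+\sigma_n^{-1})\,h_n\|\nabla\rho_n\|_\infty\qquad\text{for $t\in[t_n,t_{n+1}]$}\,.
\]
Since $\prod_{n\ge1}(1+\sigma_n^{-1})\le2$, by induction both sides are at most $K$. This proves (a), and also that $h_n\|\nabla\rho_n\|_\infty\le K$.

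Now apply Lemma \ref{l:shear} to $\phi=\rho_n$ and $\psi=\rho_{n+1}$ for $n=N,\dots,m-1$. As $\sum_{n\ge N}(n+1)^{-2}\le1/N$, we obtain
\[
\|\delta_{h_m\xi_m}\rho_m\|\ge\|\delta_{h_N\xi_N}\theta_0\|-\frac{8h_N}{N}\|\nabla\theta_0\|_\infty=:d\,.
\]
As $N\to\infty$ through even integers, $d/h_N\to\|\partial_1\theta_0\|>0$. Hence $d>0$ for large $N$.
\end{proof}

\section{\texorpdfstring{Shear solutions to the forced $2d$-NS}{Shear solutions to the forced 2d-NS}}\label{s:force}

We next estimate the force that drives the flow \eqref{e:v}.

\begin{lemma}\label{l:force}
Let $0<\nu_m\le h_m^2$ and $g^m:=\partial_tv^m-\nu_m\Delta v^m$. Then
\begin{equation}\label{e:force}
\|g^m(\cdot,t)\|_\infty\le Cn^8h_n\,,\qquad\|\nabla g^m(\cdot,t)\|_\infty\le Cn^8\qquad\text{for $t\in[t_n,t_{n+1}]$}\,.
\end{equation}
Moreover, $g^m$ converges in $C([0,1];C^\alpha(\T^2))$ for every $\alpha\in(0,1)$.
\end{lemma}

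\begin{proof}
The force vanishes outside $[t_N,t_m]$. On $[t_n,t_{n+1}]$ with $N\le n<m$ it equals
\[
-\sigma_n\big(\eta_n''(t)\,W_n-\nu_m\,\eta_n'(t)\,W_n''\big)(x\cdot\xi_{n+1})\,\xi_n\,.
\]
Since $\nu_m\le h_{n+1}^2$, the bounds \eqref{e:force} follow from \eqref{e:W}. Interpolating between them,
\[
\|g^m(\cdot,t)\|_{C^\alpha}\le Cn^8h_n^{1-\alpha}\qquad\text{for $t\in[t_n,t_{n+1}]$}\,,
\]
and the right-hand side tends to $0$ as $n\to\infty$. So, for $k$ large, all the $g^m$ are uniformly small in $C([t_k,1];C^\alpha)$. On $[0,t_k]$ and for $m\ge k$ we have $g^m=\partial_tv^k-\nu_m\Delta v^k$, which converges smoothly as $m\to\infty$. Thus $(g^m)$ is a Cauchy sequence.
\end{proof}

\section{Anomalous dissipation}\label{s:anomalous}

It remains to pass from the transported scalar to the viscous one.

\begin{lemma}\label{l:viscous}
Let $v$ be a shear flow, and let $\rho$ solve $\partial_t\rho+v\cdot\nabla\rho=0$ with smooth datum $\theta_0$. Assume that, for some $G,D>0$ and $z\in\R^2$,
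\[
\|\nabla\rho(\cdot,t)\|\le G\quad\text{for $t\in[0,1]$}\,,\qquad\|\delta_z\rho(\cdot,t)\|\ge D\quad\text{for $t\in[\tfrac12,1]$}\,.
\]
Then $\nu:=(D/(4G))^2$ is at most $|z|^2$, and the solution $\theta$ of \eqref{e:AD} with this viscosity satisfies
\[
\nu\int_0^1\|\nabla\theta\|^2\di t\ge\frac{D^4}{128\,G^2|z|^2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{e:incr}, $D\le|z|G$, which gives $\nu\le|z|^2$. Subtracting the two equations and using $\dv v=0$,
\begin{equation}\label{e:compare}
\frac{\di}{\di t}\|\theta-\rho\|^2=-2\nu\|\nabla\theta\|^2+2\nu\int_{\T^2}\nabla\theta\cdot\nabla\rho\di x\le\nu\|\nabla\rho\|^2\,.
\end{equation}
Hence $\|\theta-\rho\|\le\sqrt\nu\,G=D/4$ on $[0,1]$. For $t\in[\frac12,1]$, \eqref{e:incr} now yields
\[
|z|\,\|\nabla\theta\|\ge\|\delta_z\theta\|\ge\|\delta_z\rho\|-2\|\theta-\rho\|\ge D/2\,.
\]
Square this and integrate over $[\frac12,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main1bis}}
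Exchanging the coordinates if necessary, assume $\partial_1\theta_0\not\equiv0$. Fix $N,K,d$ as in Proposition \ref{p:inviscid} and take $v^m$ from \eqref{e:v}, for $m>N$. Lemma \ref{l:viscous} applies with $G=K/h_m$, $D=d$ and $z=h_m\xi_m$. It gives
\[
\nu_m:=\Big(\frac{d\,h_m}{4K}\Big)^2\le h_m^2\,,\qquad\nu_m\int_0^1\|\nabla\theta^m\|^2\di t\ge\frac{d^4}{128K^2}\,.
\]
This is (2), and Lemma \ref{l:force} gives (1). Theorem \ref{t:main1bis}, and with it Theorem \ref{t:main1}, is proved.\qed

\section{Enhanced dissipation}\label{s:enhanced}

By \eqref{e:force}, the Lipschitz norm of the $m$-th force grows only like a power of $m$. To get bounds in $W^{1,p}$ it therefore suffices to confine the flow to thin strips.

\subsection{Localization}
Fix a nonzero smooth function $\vartheta$ supported in $[\frac38,\frac58]^2$, and apply Proposition \ref{p:inviscid} to the datum $\vartheta$. Take $N$ so large that, in addition, $\sum_{n\ge N}\sigma_nh_n\le\frac18$. Since $|V_n|\le\sigma_nh_n$, by \eqref{e:rho} the restriction of $\rho^m(\cdot,t)$ to the unit square is supported in $[\frac14,\frac34]^2$. Call $\tilde\rho^m$ its extension by zero to $\R^2$. As $h_m<\frac14$, it satisfies (a) and (b) with the norms taken over $\R^2$.

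Let $\zeta\in C_c^\infty((0,1))$ equal $1$ on $[\frac14,\frac34]$. Define $\tilde v^m$ on $\R^2\times[0,1]$ as in \eqref{e:v}, with $\zeta W_n$ in place of $W_n$. It agrees with $v^m$ on the support of $\tilde\rho^m$, so it transports $\tilde\rho^m$. The profiles $\zeta W_n$ satisfy \eqref{e:W} up to constant factors. Hence the computation behind \eqref{e:force} gives
\begin{equation}\label{e:force2}
\|\partial_t\tilde v^m-\mu\Delta\tilde v^m\|_{W^{1,\infty}(\R^2)}\le Cm^8\qquad\text{for $t\in[0,1]$ and $0<\mu\le h_m^2$}\,.
\end{equation}

\subsection{Proof of Theorem \ref{t:main2bis}}
Set
\[
\ell_m:=\exp(-\log^2m)\,,\qquad\gamma_m:=\exp(-\log^3m)\,.
\]
As $\sum\ell_m<\infty$, there are $m_0>N$ and disjoint intervals $J_m=(a_m,a_m+\ell_m)\subset(0,1)$ for $m\ge m_0$. Write $y_m(x):=(x-(a_m,a_m))/\ell_m$. Define on the unit square, and extend periodically,
\[
\theta_0(x):=\sum_{j\ge m_0}\gamma_j\vartheta(y_j(x))\,,\qquad\bar v^m(x,t):=\ell_m\tilde v^m(y_m(x),t)\,.
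\]
The datum is smooth because $\sum_j\gamma_j\ell_j^{-k}<\infty$ for every $k$. The field $\bar v^m$ is a shear flow, supported at each time in $\T\times J_m$ or in $J_m\times\T$. These strips miss the squares $J_j\times J_j$ with $j\ne m$. So the scalar transported by $\bar v^m$ from $\theta_0$ is
\[
\bar\rho^m(x,t)=\gamma_m\tilde\rho^m(y_m(x),t)+\sum_{j\ne m}\gamma_j\vartheta(y_j(x))\,.
\]
Let $z:=\ell_mh_m\xi_m$. We rescale (a) and (b), use \eqref{e:incr} for the last sum, and note that $\gamma_m/h_m\to\infty$. For large $m$ this gives
\begin{align*}
\|\nabla\bar\rho^m\|&\le K\gamma_m/h_m+\|\nabla\theta_0\|\le2K\gamma_m/h_m&&\text{on $[0,1]$}\,,\\
\|\delta_z\bar\rho^m\|&\ge d\gamma_m\ell_m-\ell_mh_m\|\nabla\theta_0\|\ge d\gamma_m\ell_m/2&&\text{on $[\tfrac12,1]$}\,.
\end{align*}
We discard the remaining values of $m$ and let $\theta^m$ solve \eqref{e:AD} with $v=\bar v^m$. By Lemma \ref{l:viscous},
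\[
\nu_m:=\Big(\frac{d\,\ell_mh_m}{16K}\Big)^2\le\ell_m^2h_m^2\,,\qquad
\nu_m\int_0^1\|\nabla\theta^m\|^2\di t\ge c\,\gamma_m^2\ell_m^2\ge c\exp(-4\log^3m)\,.
\]
Since $\nu_m\le h_m^2\le e^{-m}$, we have $\log m\le\log\log(1/\nu_m)$, and (2) follows.

Finally, the force is
\[
(\partial_t\bar v^m-\nu_m\Delta\bar v^m)(x,t)=\ell_m\big(\partial_t\tilde v^m-\nu_m\ell_m^{-2}\Delta\tilde v^m\big)(y_m(x),t)\,.
\]
At each time it is supported in a strip of area $\ell_m$, and by \eqref{e:force2} its $W^{1,\infty}$ norm is at most $Cm^8$. Its $W^{1,p}$ norm is therefore at most $Cm^8\ell_m^{1/p}$, which tends to $0$ for every $p<\infty$. This is (1).\qed

\end{document}
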